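# A short proof of the Duan–Zhang theorem on the Boltzmann equation with an oscillating wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Duan and Zhang on nonnegative time-periodic solutions of the hard-sphere Boltzmann equation between a fixed and an oscillating diffusely reflecting plate. The problem is written as one integral equation in the original variables. Its linear part is inverted by a weak-limit argument and an elementary Liouville lemma, and nonnegativity follows from a pointwise comparison. The wall motion need only be small in $C^1$ and need not be periodic. In particular, the constants do not depend on the period.

## 1. Introduction

### 1.1. The problem

A gas fills the slab between walls at $X_0=0$ and $X_1=X(t)$, with outer normals $n_0=-1$ and $n_1=1$. Put
$$
\Omega=\{(t,x):t\in\mathbb R,\ 0\le x\le X(t)\},\qquad \mathsf D=\partial_t+v_1\partial_x,
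$$
$$
\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad \mu_j(t,v)=\mu(v_1-X_j'(t),v_2,v_3).
$$
A velocity is *incoming* at wall $j$ if $n_j(v_1-X_j')<0$, and *outgoing* if this number is positive. The problem is to find $F$ on $\Omega\times\mathbb R^3$ with
$$
\mathsf DF=Q(F,F),\tag{1}
$$
$$
F(t,X_j(t),v)=\mu_j(t,v)\,\Phi_jF(t)\quad\text{for incoming }v,\ \ j=0,1,\tag{2}
$$
$$
\langle F\rangle(t):=\int_0^{X(t)}\!\!\int F\,dv\,dx=1.\tag{3}
$$
Here
$$
\Phi_jF(t)=\sqrt{2\pi}\int[n_j(v_1-X_j'(t))]_+\,F(t,X_j(t),v)\,dv .
$$
The collision operator is $Q(g,f)=Q^+(g,f)-\nu[g]f$, where
$$
Q^+(g,f)(v)=\int_{\mathbb R^3}\!\int_{\mathbb S^2}b\,g(u')f(v')\,d\omega\,du,\qquad
\nu[g](v)=2\pi\int|v-u|\,g(u)\,du,
$$
with $b=|(v-u)\cdot\omega|$, $v'=v-((v-u)\cdot\omega)\omega$ and $u'=u+v-v'$.

As in [DZ, Definition 2.1], a *mild solution* satisfies (2) and (3), and is differentiable with derivative $Q(F,F)$ along every line $s\mapsto(s,y+sv_1,v)$ while the line is in the interior of $\Omega$. Solutions are Borel functions bounded by a Gaussian in $v$. Their incoming and outgoing wall values are the limits along these lines.

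Condition (2) prescribes nothing for velocities tangent to a wall. Uniqueness therefore means equality for every $(t,x)$ and almost every $v$.

**Theorem A** (Duan–Zhang [DZ, Theorem 1.1]). *Let $\beta>3$, $0\le q<1$, and*
$$
w=(1+|v|^2)^{\beta/2}e^{q|v|^2/4},\qquad M=\mu\big(X(t)v_1-xX'(t),v_2,v_3\big).
$$
*There are $\delta_0,\hat C>0$ with the following property. If $X\in C^2(\mathbb R)$ is $T$-periodic and*
$$
\bar\delta:=\sup_t\big(|X-1|+|X'|+|X''|\big)\le\delta_0,
$$
*then (1)–(3) has a unique $T$-periodic mild solution $F\ge0$ such that*
$$
|F-M|\le\hat C\,\bar\delta\,\sqrt M/w.\tag{4}
$$

### 1.2. Previous work

The only proof of Theorem A known to me is that of [DZ]. It fixes the domain by a change of $(t,x,v_1)$, which creates a force field. It then applies the $L^2$–$L^\infty$ method of Guo [G] and Esposito–Guo–Kim–Marra [EGKM]. This uses stochastic cycles, the spectral gap of the collision operator, and an estimate of the macroscopic part. The linear problem is solved through four successive approximations. Nonnegativity is deduced from a separate stability theory for the initial value problem. A similar scheme treats periodic wall temperatures in [DWZ].

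Two recent papers treat neighbouring problems, both within the $L^2$–$L^\infty$ framework. Chang, Duan and Liu [CDL] study a freely moving piston. Chang and Zhong [CZ] study Couette flow in a fixed channel and replace stochastic cycles by a strict contraction for the wall fluxes. They retain the macroscopic estimates, a two-parameter approximation, and the derivation of nonnegativity from stability.

One step of [DZ] needs correction. Lemma 2.3 there uses the identity $Q(F,F)=X^{-2}Q(\bar F,\bar F)$, where $\bar F$ is $F$ written in the velocity $(Xv_1-xX',v_2,v_3)$. Since only one component is dilated, this identity fails when $X\ne1$. For example, $\bar F=\mu$ corresponds to the anisotropic Gaussian $F=M$, and $Q(\mu,\mu)=0\neq Q(M,M)$. The proof below does not use this reduction, and shows that Theorem A is true as stated.

### 1.3. What is new

Let $m_a(v)=e^{-a|v|^2}$ and $\|f\|_a=\sup|f|/m_a$. We deduce Theorem A from a stronger statement.

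**Theorem B.** *Let $0<a<\frac12$. There are $\delta_a,\varepsilon_a,C_a>0$, depending only on $a$, with the following property. If $X\in C^1(\mathbb R)$ and*
$$
\delta:=\sup_t\big(|X-1|+|X'|\big)\le\delta_a,
$$
*then (1)–(3) has a unique mild solution with $\|F-\mu\|_a\le\varepsilon_a$. It is nonnegative, satisfies $\|F-\mu\|_a\le C_a\delta$, and has every period that $X$ has.*

The main contribution is the proof, which has three ingredients.

1. We add $-(\langle F\rangle-1)\mu$ to the right side of (1). The problem becomes a single unconstrained equation $f=Af+N(f)$, and the added term vanishes on bounded solutions.
2. If $I-A$ were not uniformly invertible, a weak limit would give a nonzero bounded solution of the homogeneous problem in the fixed slab. We exclude this by comparing particles that cross the slab at different speeds.
3. The negative part of $F$ is supported at large velocities. There the loss term dominates, so the negative part is at most half of itself in norm.

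The proof needs no transformation of the domain, stochastic cycles, spectral gap, macroscopic estimate, or initial value problem. It does not even use the description of the null space of the collision operator. From kinetic theory it takes only the elementary collision symmetries [CIP, Chapter 3]. The price is that the constants are not explicit. Dynamical stability, which is a tool in [DZ] and not part of Theorem A, is not discussed.

Several ideas are borrowed. Deriving an estimate from a Liouville theorem is standard in elliptic theory [S], and a contradiction argument also underlies the $L^2$ decay in [G]. The substitution $y=sv_1$ in Section 4 is the mechanism of Vidav [V] and Guo [G]. Inequality (11) is the wall-flux contraction used in [CZ]. Damping terms that are later shown to vanish appear in [UYY]. Comparison with Maxwellians at large velocities is in the spirit of [GPV]. Arkeryd and Nouri [AN] treat positivity of stationary solutions directly, by a different argument.

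## 2. Preliminaries

Fix $a\in(0,\frac12)$ and write $m=m_a$, $\|\cdot\|=\|\cdot\|_a$. Assume $\delta\le\frac12$. Until the proof of Theorem A, the constants $c,C>0$ depend only on $a$.

### 2.1. Collisions

Write $v',u'=\frac{v+u}2\pm\frac{|v-u|}2\sigma$ with $\sigma\in\mathbb S^2$. Then $b\,d\omega$ becomes $\frac12|v-u|\,d\sigma$, so $Q^+(g,f)=Q^+(f,g)$. Set
$$
\nu=\nu[\mu],\qquad Kf=2Q^+(\mu,f)-\mu\,\nu[f],\qquad Lf=\nu f-Kf.
$$
Then $Q(\mu+f,\mu+f)=-Lf+Q(f,f)$ and $c(1+|v|)\le\nu\le C(1+|v|)$. Since $m(u')m(v')=m(u)m(v)$,
$$
Q^+(m,m)=\nu[m]\,m\le C\nu m,\qquad\text{hence}\qquad \|Q(g,f)/\nu\|\le C\|g\|\,\|f\|.\tag{5}
$$

The next lemma is classical (Hilbert, Carleman, Grad).

**Lemma 1.** (a) *We have $Kf(v)=\int k(v,u)f(u)\,du$, where $v\mapsto k(v,\cdot)$ is continuous into $L^1(m\,du)$. Moreover,*
$$
Q^+(\mu,m)(v)+\int|k(v,u)|\,m(u)\,du\le Cm(v).
$$
(b) *If $\|f\|_{1/3}<\infty$, then*
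$$
\int\frac{(Lf)^2}{\nu\mu}\,dv\le4\int\frac{f\,Lf}{\mu}\,dv .
$$

*Proof.* (a) Write $u-v=r\omega+\zeta$ with $\zeta\perp\omega$, and put $\xi=r\omega$. Then $v'=v+\xi$, $u'=v+\zeta$ and $b=|r|$, so
$$
Q^+(g,f)(v)=2\int_{\mathbb R^3}\frac{f(v+\xi)}{|\xi|}\int_{\xi^\perp}g(v+\zeta)\,d\zeta\,d\xi.\tag{6}
$$
With $p=v\cdot\xi/|\xi|$, this gives
$$
k(v,v+\xi)=\frac4{\sqrt{2\pi}}\frac{e^{-p^2/2}}{|\xi|}-2\pi\mu(v)|\xi|.
$$
The bound follows from $\mu\,\nu[m]\le Cm$ and the identity
$$
e^{-p^2/2}\,m(v+\xi)=m(v)\,e^{-(p+2a|\xi|)^2/2}\,e^{-a(1-2a)|\xi|^2}.
$$
The kernel is continuous off the diagonal, and $k(v,\cdot)$ is bounded in $L^2(m\,du)$ for bounded $v$. Vitali's theorem gives the continuity in $L^1(m\,du)$.

(b) Put $h=f/\mu\in L^2(\nu\mu\,dv)$ and $\Delta=h(v)+h(u)-h(v')-h(u')$. Then $Lf=\mu(v)\iint b\,\mu(u)\Delta\,d\omega\,du$. By Cauchy–Schwarz, the left side is at most $\iiint b\,\mu(v)\mu(u)\Delta^2$. By the collision symmetries, this equals $4\int h\,Lf\,dv$. ∎

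### 2.2. Rays

Call a line $s\mapsto(s,y+sv_1,v)$ *regular* if $v_1\ne0$ and the line is nowhere tangent to the moving wall. A regular line meets $\Omega\times\mathbb R^3$ in finitely many closed segments, called *rays*. Each ray starts at a wall with incoming velocity. Let $Z$ be the union of all rays. Then
$$
\text{for every }(t,x)\in\Omega,\qquad(t,x,v)\in Z\ \text{ for a.e. }v.\tag{7}
$$
Indeed, tangency at time $t$ means $v_1=X'(t)$. Tangency at another time makes $v_1$ a critical value of the $C^1$ function $s\mapsto(X(s)-x)/(s-t)$, and Sard's theorem applies.

We work on $Z$ and extend functions by zero. By (6), (7) and the symmetry of $Q^+$, values off $Z$ do not affect $Q^+$, $\nu[\cdot]$, $\Phi_j$ or $\langle\cdot\rangle$ at any point. We say that $\mathsf Df=g$ *on a ray* if $f$ is Lipschitz along it, with derivative $g$ almost everywhere.

**Lemma 2** (Green's formula). *Let $f,g$ be bounded by a Gaussian in $v$, and let $\mathsf Df=g$ on the rays of almost every line. Put $\gamma_j(t,v)=f(t,X_j(t),v)$. Then for all $\phi\in C_c^1(\mathbb R^5)$,*
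$$
\int_{\Omega\times\mathbb R^3}(f\,\mathsf D\phi+g\phi)=\sum_j\iint n_j(v_1-X_j')\,\gamma_j\,\phi(t,X_j(t),v)\,dv\,dt.\tag{8}
$$
*In particular, in the sense of distributions,*
$$
\langle f\rangle'=\langle g\rangle-\sum_j\int n_j(v_1-X_j')\,\gamma_j\,dv.\tag{9}
$$

*Proof.* Fix $v$ with $v_1\ne0$. By Sard's theorem for $X(t)-tv_1$, the line $x=y+tv_1$ is regular for a.e. $y$. Integrate $\mathsf D(f\phi)$ over its rays, and then over $y$. In the endpoint terms, substitute $y=X_j(t)-tv_1$ on each interval where $X_j'\ne v_1$. The Jacobian is $|v_1-X_j'|$. Integration in $v$ gives (8). Letting $\phi$ tend to a function of $t$ alone gives (9). ∎

### 2.3. The linear operator

Let $\mathcal Y$ be the Banach space of Borel functions on $Z$ with $\|f\|<\infty$. The norm is a true supremum, so it includes wall values. For $z=(t,x,v)\in Z$, let the ray through $z$ start at time $t-\tau(z)$ on wall $j(z)$. Define
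$$
J_jf(t)=\sqrt{2\pi}\int[n_jv_1]_+\,f(t,X_j(t),v)\,dv,\qquad Hf=Kf-\mu\langle f\rangle,
$$
$$
Bf(z)=e^{-\nu\tau}\mu(v)\,J_{j(z)}f(t-\tau),\qquad Sg(z)=\int_0^\tau e^{-\nu s}g(t-s,x-sv_1,v)\,ds,
$$
and
$$
A=B+SH.
$$
By Duhamel's formula, $Af$ is the unique solution of $(\mathsf D+\nu)Af=Hf$ on all rays with incoming values $\mu J_jf$. By Lemma 1(a),
$$
\|Hf\|\le C\|f\|,\qquad\text{and clearly}\qquad\|Sg\|\le\|g/\nu\|.\tag{10}
$$
Hence $\|A\|\le C$.

A particle that reaches a wall with $1\le|v_1|\le2$ comes from the opposite wall, so it has $\tau\ge\frac14$. Since $J_j\mu=1$, there is an absolute constant $\theta$ with
$$
J_j(e^{-\nu\tau}\mu)\le\theta<1.\tag{11}
$$

## 3. A Liouville lemma in the fixed slab

**Lemma 3.** *Let $X\equiv1$ and $0\le\lambda\le1$. Let $f(t,x,v)$, $\gamma_0(t,v)$ and $\gamma_1(t,v)$ be measurable and bounded in absolute value by $m$. Put*
$$
g=\lambda Hf-\nu f,\qquad\rho_j(t)=\sqrt{2\pi}\int[n_jv_1]_+\gamma_j\,dv.
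$$
*Suppose that (8) holds, and that $\gamma_j=\lambda\mu\rho_j$ a.e. where $n_jv_1<0$. Then $f=0$ a.e.*

*Proof.* On $\{v_1\neq0\}$, in the variables $(t-x/v_1,x,v)$, the operator $\mathsf D$ is $v_1\partial_x$. So (8) says that, after a change of $f$ on a null set,
$$
f(t,x,v)=\gamma_0\Big(t-\frac x{v_1},v\Big)+\frac1{v_1}\int_0^xg\Big(t-\frac{x-y}{v_1},y,v\Big)dy\qquad(0\le x\le1),\tag{12}
$$
and that $f(t,1,v)=\gamma_1(t,v)$ a.e. Thus $(\mathsf D+\nu)f=\lambda Hf$ on almost every ray.

**Step 1: decay in $v$.** For $\eta>0$, let
$$
P_\eta=\operatorname{ess\,sup}\frac{|f|}{m_{1/3}+\eta m}<\infty.
$$
Duhamel's formula and Lemma 1(a), applied to both weights, give
$$
|f|\le C\mu+C\nu^{-1}P_\eta\,(m_{1/3}+\eta m)\quad\text{a.e.},
$$
with $C$ independent of $\eta$. Choose $R$ so that $C\nu^{-1}\le\frac12$ for $|v|>R$, and use $|f|\le1$ for $|v|\le R$. This gives $P_\eta\le C+\frac12P_\eta$. Letting $\eta\to0$ yields $|f|\le Cm_{1/3}$. By continuity along rays, the same bound holds for $\gamma_j$.

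**Step 2: energy.** The function $E(t)=\langle f^2/\mu\rangle$ is therefore bounded. We have
$$
g=-(1-\lambda)\nu f-\lambda Lf-\lambda\mu\langle f\rangle .
$$
Apply (9) to $f^2/\mu$ and insert the boundary condition:
$$
\begin{aligned}
-E'={}&2(1-\lambda)\Big\langle\frac{\nu f^2}\mu\Big\rangle+2\lambda\Big\langle\frac{fLf}\mu\Big\rangle+2\lambda\langle f\rangle^2\\
&+\sum_j\left(\int[n_jv_1]_+\frac{(\gamma_j-\mu\rho_j)^2}\mu\,dv+\frac{1-\lambda^2}{\sqrt{2\pi}}\,\rho_j^2\right).
\end{aligned}\tag{13}
$$
Every term on the right is nonnegative, by Lemma 1(b). Hence $E$ is nonincreasing, and every term is integrable over $t\in\mathbb R$. It suffices to prove
$$
\int_{-n-1}^{-n}E\,dt\to0\qquad(n\to\infty).\tag{14}
$$
If $\lambda<1$, this follows from the first term of (13).

**Step 3: the case $\lambda=1$.** For functions of $t$, write $\alpha\sim\alpha'$ if $\alpha-\alpha'\in L^2(\mathbb R)$. This equivalence relation is invariant under translations.

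By (13) and Lemma 1(b), $g^2/(\nu\mu)$ is integrable in $(t,x,v)$. Together with the boundary terms of (13) and the boundary condition, this shows that for a.e. $v$,
$$
g(\cdot,\cdot,v)\in L^2(\mathbb R\times(0,1)),\qquad\gamma_j(\cdot,v)/\mu(v)\sim\rho_j\quad(j=0,1).
$$
Put $h=f/\mu$. By (12) and Cauchy–Schwarz, for a.e. $v$ and all $x\in[0,1]$,
$$
h(\cdot,x,v)\sim\rho_0(\cdot-x/v_1).\tag{15}
$$

Take $x=1$ and let $v_1$ vary. We obtain $\rho_0(\cdot-s)\sim\rho_1$ for a.e. $s\in\mathbb R$. Every real number is a difference of two such values of $s$. Hence $\rho_0(\cdot-r)\sim\rho_0$ for every $r$, and (15) becomes
$$
h(\cdot,x,v)\sim\rho_0.
$$

Under the probability measure $\mu\,dv\,dx$, the function $h(t,\cdot,\cdot)$ has mean $\langle f\rangle(t)$. The mean minimizes the quadratic deviation, so
$$
E(t)\le\langle f\rangle(t)^2+\int_0^1\!\!\int|h(t,x,v)-\rho_0(t)|^2\mu\,dv\,dx.
$$
Integrate over $[-n-1,-n]$. The first term tends to zero by (13). The second tends to zero by dominated convergence in $(x,v)$, because $h(\cdot,x,v)\sim\rho_0$ and $m_{1/3}^2/\mu$ is integrable. This proves (14). ∎

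## 4. Inverting the linear operator

**Proposition 4.** *There are $\delta_*,C_*>0$, depending only on $a$, such that for $\delta\le\delta_*$,*
$$
\|f\|\le C_*\|f-\lambda Af\|\qquad(f\in\mathcal Y,\ 0\le\lambda\le1).\tag{16}
$$
*Consequently $I-A$ has an inverse of norm at most $C_*$ on $\mathcal Y$, and on every closed $A$-invariant subspace of $\mathcal Y$.*

*Proof.* The last assertion follows from (16) by the method of continuity. If $I-\lambda A$ is invertible, a Neumann series inverts $I-\lambda'A$ whenever $|\lambda'-\lambda|\,C_*\|A\|<1$. Finitely many steps lead from $\lambda=0$ to $\lambda=1$.

Suppose no $\delta_*,C_*$ satisfy (16). Then there are wall motions $X^n$, numbers $\lambda_n\in[0,1]$ and functions $f_n$ such that
$$
\delta_n\to0,\qquad\|f_n\|=1,\qquad\|f_n-\lambda_nA_nf_n\|\to0.\tag{17}
$$
These properties persist along subsequences. They also persist if each pair $(X^n,f_n)$ is translated by an arbitrary time $t_n$. Write $f_n\rightharpoonup f$ if $f_n/m\to f/m$ weak-$*$ in $L^\infty$.

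**Step 1: (17) implies $f_n\rightharpoonup0$ on $\mathbb R^5$.** Every subsequence has a further subsequence along which $\lambda_n\to\lambda$, $f_n\rightharpoonup f$, and the wall values of $f_n$ converge weakly to some $\gamma_0,\gamma_1$. The limit $f$ vanishes for $x\notin[0,1]$. By Fubini's theorem and Lemma 1(a), $Hf_n\rightharpoonup Hf$. Likewise $J_jf_n\to\rho_j$ weak-$*$, with $\rho_j$ as in Lemma 3.

The functions $\tilde f_n=\lambda_nA_nf_n$ and their wall values have the same limits. They satisfy $\mathsf D\tilde f_n=\lambda_nHf_n-\nu\tilde f_n$, with incoming values $\lambda_n\mu J_jf_n$. Since $X^n\to1$ in $C^1$, we can pass to the limit in (8) and in the incoming values. The limit satisfies the hypotheses of Lemma 3, so $f=0$.

**Step 2: velocity averages converge uniformly.** We claim that for every $\psi\in L^1(m\,dv)$,
$$
\sup_{(t,x)\in\Omega_n}\left|\int\psi(v)\,(S_nHf_n)(t,x,v)\,dv\right|\to0.\tag{18}
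$$
It suffices to consider an arbitrary sequence of points $(t_n,x_n)\in\Omega_n$. After translating and passing to a subsequence, we may assume $t_n=0$ and $x_n\to x_*\in[0,1]$.

For a.e. $v$, the time $\tau_n(0,x_n,v)$ converges to $\tau_*(v)$, which is $x_*/v_1$ for $v_1>0$ and $(1-x_*)/|v_1|$ for $v_1<0$. Put
$$
\Psi(s,v)=\psi(v)\,e^{-\nu s}\,\mathbf 1_{\{0<s<\tau_*(v)\}},
$$
so that $\Psi m\in L^1(ds\,dv)$. Since $|Hf_n|\le Cm$, dominated convergence shows that the integral in (18) equals
$$
\iiint\Psi(s,v)\,k(v,u)\,f_n(-s,x_n-sv_1,u)\,du\,dv\,ds-\iint\Psi(s,v)\,\mu(v)\,\langle f_n\rangle(-s)\,dv\,ds+o(1).
$$

The second term tends to zero by Step 1. In the first, substitute $y=sv_1$. It becomes
$$
\int_0^\infty\!\!\iint\Theta(s,y,u)\,f_n(-s,x_n-y,u)\,du\,dy\,ds,\qquad
\Theta=\frac1s\iint\Psi(s,v)\,k(v,u)\Big|_{v_1=y/s}dv_2\,dv_3.
$$
The function $\Theta$ does not depend on $n$, and Lemma 1(a) gives
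$$
\iiint|\Theta|\,m(u)\,du\,dy\,ds\le C\iint|\Psi|\,m\,dv\,ds<\infty.
$$
Translations are continuous in $L^1$, so we may replace $x_n$ by $x_*$ with an error $o(1)$. Step 1 now gives (18).

**Step 3: the contradiction.** By (17), in norm,
$$
f_n=\lambda_nB_nf_n+\lambda_nS_nHf_n+o(1).\tag{19}
$$
Let $r_n=\sup_{j,t}|J_jf_n(t)|$. Apply $J_j$ to (19), and use (11) together with (18) for $\psi=[n_jv_1]_+$. This gives $r_n\le\theta r_n+o(1)$. Hence $r_n\to0$ and $\|B_nf_n\|\to0$.

Now (18) and (19) give
$$
\sup_{t,x}\left|\int\psi f_n\,dv\right|\to0\qquad\text{for every }\psi\in L^1(m\,dv).
$$
Since $\|f_n\|=1$, this convergence is uniform for $\psi$ in compact sets. Apply it to $\psi=1$ and to the set $\{k(v,\cdot):|v|\le R\}$, which is compact by Lemma 1(a). We find that $Hf_n\to0$ uniformly for $|v|\le R$. For $|v|>R$ we have $|Hf_n|\le C\nu m/R$.

As $R$ is arbitrary, $\|Hf_n/\nu\|\to0$. By (10) and (19), $\|f_n\|\to0$, contradicting (17). ∎

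## 5. Proofs of the theorems

### Proof of Theorem B

**Step 1: the fixed point.** Consider, on all rays, the equation
$$
\mathsf DF=Q(F,F)-(\langle F\rangle-1)\mu\tag{20}
$$
with boundary condition (2). For $F=\mu+f$ it reads
$$
(\mathsf D+\nu)f=Hf+Q(f,f)+(1-X)\mu.
$$
Since $J_j\mu=1$, the incoming values of $f$ are $\mu J_jf+(\mu_j\Phi_jF-\mu J_jF)$. Define
$$
WF(z)=e^{-\nu\tau}\,(\mu_j\Phi_jF-\mu J_jF)(t-\tau,v),\qquad j=j(z).
$$
We have $|\mu_j-\mu|\le C\delta m$ and $|\Phi_jF-J_jF|\le C\delta\|F\|$, so $\|W\|\le C\delta$. For $f\in\mathcal Y$, problem (20), (2) is equivalent to
$$
f=Af+N(f),\qquad N(f)=W(\mu+f)+S\big[Q(f,f)+(1-X)\mu\big].\tag{21}
$$

Let $\delta\le\delta_*$ and $\mathcal G=(I-A)^{-1}N$. By (5), (10) and Proposition 4, there is $C_1\ge1$ with
$$
\|\mathcal G(0)\|\le C_1\delta,\qquad
\|\mathcal G(f)-\mathcal G(g)\|\le C_1(\delta+\|f\|+\|g\|)\,\|f-g\|.
$$
Take $\varepsilon_a=1/(6C_1)$ and $\delta\le\varepsilon_a/(2C_1)$. Then $\mathcal G$ maps the ball $\|f\|\le\varepsilon_a$ into itself with Lipschitz constant $\frac12$. Its unique fixed point satisfies $\|f\|\le2C_1\delta$.

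Every mild solution of (1)–(3) solves (20) on all rays. With (7), this proves the uniqueness assertion. If $X$ has period $T$, then $f(\cdot+T,\cdot,\cdot)$ is also a fixed point, so $f$ has period $T$.

**Step 2: continuity.** Let $\mathcal Y_c\subset\mathcal Y$ be the closed subspace of functions continuous on $Z$. Rays meet the walls transversally, so on $Z$ the function $\tau$ is continuous and $j(z)$ is locally constant.

Let $g,h\in\mathcal Y_c$. By (7) and dominated convergence, $J_jg$, $\Phi_jg$ and $\langle g\rangle$ are continuous in $t$. For the same reason, $\nu[g]$ and $Q^+(g,h)$ are continuous on all of $\Omega\times\mathbb R^3$. For $Q^+$ we use (6), in which null sets of $\xi$, and by symmetry of $\zeta$, carry no weight.

Thus $A$ and $N$ preserve $\mathcal Y_c$. By Proposition 4 so does $\mathcal G$, and hence $f=\lim\mathcal G^n(0)\in\mathcal Y_c$.

**Step 3: mass.** By (2), the net flux of $F$ through each wall is zero. Also $\int Q(F,F)\,dv=0$. By (9) and (20), the bounded continuous function $y=\langle F\rangle-1$ satisfies
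$$
y'=-Xy\quad\text{on }\mathbb R.
$$
Since $X\ge\frac12$, every nonzero solution is unbounded as $t\to-\infty$. So $y=0$. Hence (3) holds, and (20) is (1).

**Step 4: nonnegativity.** For small $\delta$ we have $\nu[F]\ge\nu/2$ and $\Phi_jF=1+O(\delta)>0$. In particular, the incoming values of $F$ are positive.

Let $F_\pm=\max(\pm F,0)$. Then $F_+\le\mu+C\delta m$ and $\|F_-\|<\infty$. By Lemma 1(a) and (5),
$$
(\mathsf D+\nu[F])F=Q^+(F,F)\ge-2Q^+(F_+,F_-)\ge-C\|F_-\|\,(1+\delta\nu)\,m.
$$
Integrating from the start of each ray gives
$$
F_-\le C(\nu^{-1}+\delta)\,\|F_-\|\,m.
$$
But $F_->0$ only where $\mu<C\delta m$. Since $a<\frac12$, this forces $|v|\ge R_\delta$, where $R_\delta\to\infty$ as $\delta\to0$. For small $\delta$ we therefore get $\|F_-\|\le\frac12\|F_-\|$. So $F\ge0$ on $Z$.

**Step 5: the remaining lines.** The functions $Q^+(F,F)\ge0$ and $\nu[F]\ge\nu/2$ are already defined and continuous on all of $\Omega\times\mathbb R^3$. On each maximal interior segment of a nonregular line, define $F$ by the linear ordinary differential equation
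$$
(\mathsf D+\nu[F])F=Q^+(F,F).
$$
Use the initial value $\mu_j\Phi_jF$ if the segment starts on wall $j$. Take the bounded solution if it extends to $t=-\infty$. At wall points of these lines, use the limit along the line for outgoing velocities and $\mu_j\Phi_jF$ otherwise.

By (7), this extension changes neither the coefficients nor the fluxes nor the mass. It preserves nonnegativity and periodicity. On the new segments,
$$
(\mathsf D+\nu[F])f=Kf+Q^+(f,f)=O(\delta\nu m),
$$
and the initial values of $f$ are $O(\delta m)$. Hence $|f|\le C_a\delta m$ everywhere. We decrease $\delta_a$ so that $C_a\delta_a\le\varepsilon_a$.

Finally, the coefficients are continuous, so $F$ is $C^1$ along every interior segment, regular or not. Thus $F$ is a mild solution. ∎

### Proof of Theorem A

Choose $a$ with $\frac{1+q}4<a<\frac12$. Constants may now depend on $\beta$ and $q$. We have $\delta\le\bar\delta$ and
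$$
|\log(M/\mu)|=\tfrac12\big|(Xv_1-xX')^2-v_1^2\big|\le C\delta(1+|v|^2).
$$
For small $\delta_0$ it follows that
$$
|M-\mu|\le C\delta\,m_a,\qquad c\,m_a\le\sqrt M/w\le m_{1/8}.
$$
Theorem B gives a nonnegative $T$-periodic mild solution with
$$
|F-M|\le C\delta\,m_a\le\hat C\,\bar\delta\,\sqrt M/w,
$$
which is (4).

Conversely, every mild solution satisfying (4) has $\|F-\mu\|_{1/8}\le(\hat C+C)\bar\delta$. This is at most $\varepsilon_{1/8}$ if $\delta_0$ is small. Theorem B with exponent $\frac18$ then gives uniqueness, even among solutions not assumed periodic or nonnegative. The constants $\delta_0$ and $\hat C$ depend only on $\beta$ and $q$. ∎
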